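\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cE}{\mathcal E}

\title{One-sided degree conditions for even cycle residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chu, Kashima, Maezawa, and Park proved that minimum degree $k$ in a bipartite graph, or $2k-1$ in an arbitrary graph, forces cycles of all even lengths modulo $2k$ other than $2$. We show that the degree condition is needed on one side only. For every $k\ge4$, a bipartite graph in which the vertices of the larger part have degree at least $k$ has $k$ cycles of consecutive even lengths or contains $K_{k,k}$. For every $k\ge3$, an arbitrary graph has cycles of all even lengths modulo $2k$ other than $2$ as soon as it has a nonempty vertex set $B$ such that at least $|B|$ other vertices each have $k$ neighbors in $B$. Both numerical conditions are sharp, and the latter statement fails for $k=2$. As a consequence, for $k\ge4$, every $k$-uniform hypergraph with at least as many edges as vertices has Berge cycles of $k$ consecutive lengths.
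\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A cycle whose length is congruent to $r$ modulo $m$ is called an \emph{$(r\bmod m)$-cycle}.

Dean conjectured that minimum degree $m\ge3$ forces a $(0\bmod m)$-cycle. Chen and Saito~\cite{CS} settled the case $m=3$, Dean, Lesniak, and Saito~\cite{DLS} the case $m=4$, and Luo, Ma, and Zhao~\cite{LMZ} all $m\ge6$. For an even modulus $2k$, the natural setting is that of bipartite graphs, where $k$ cycles of consecutive even lengths represent every even residue. Liu and Ma~\cite{LM} found $k-1$ such cycles in every bipartite graph of minimum degree at least $k$. Bai, Grzesik, Li, and Prorok~\cite{BGLP} found $k$ of them when $k\ge4$ and the graph is $2$-connected and different from $K_{k,n}$.

The closest earlier work is that of Chu, Kashima, Maezawa, and Park~\cite{CKMP}. Let $\cE_k$ consist of $K_{k,k}$ and the graphs obtained from $K_{k,n}$, $n>k$, by deleting at most $k-2$ edges at one vertex of the larger part. They proved that, for $k\ge4$, a bipartite graph of minimum degree at least $k$ has an $(r\bmod 2k)$-cycle for every even $r\not\equiv2\pmod{2k}$, and that the residue $2$ can be missing only if all end-blocks belong to $\cE_k$. They also proved that minimum degree $2k-1$ forces the residues other than $2$ in an arbitrary graph.

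All these results restrict the degrees in both parts of a bipartite graph. For the existence of a single long cycle, it is known that a condition on one part suffices; see Jackson~\cite{Jackson}, Kostochka and Luo~\cite{KL}, and Gy\H{o}ri, Lemons, Salia, and Zamora~\cite{GLSZ}. Our first result shows that the same holds for consecutive lengths, with no loss in the degree bound.

\begin{theorem}\label{thm:main}
Let $k\ge4$ be an integer, and let $G$ be a bipartite graph with parts $A$ and $B$, where $|A|\ge|B|\ge1$. If every vertex of $A$ has degree at least $k$, then $G$ has $k$ cycles of consecutive even lengths or contains $K_{k,k}$.
\end{theorem}

Both numerical conditions are best possible, even for the existence of a cycle of length at least $2k$. For the degree bound, consider $K_{k-1,N}$ with $N\ge k$. For the bound on $|A|$, take copies of $K_{k-1,k}$ with their smaller parts in $A$, and join them in a chain by identifying vertices of $B$. Then $|A|=|B|-1$ and every vertex of $A$ has degree $k$. The second alternative is needed because $K_{k,k}$ has only the cycle lengths $4,6,\ldots,2k$.

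Theorem~\ref{thm:main} implies the bipartite theorem of~\cite{CKMP}, including the description of the end-blocks (Proposition~\ref{prop:blocks}). It does not follow from that theorem by passing to a subgraph. Indeed, let $d=\lfloor k/2\rfloor+1$, take many disjoint copies of $K_{d,d-1}$ with their larger parts in $A$, and add $k-d+1$ vertices adjacent to all of $A$. This graph satisfies our hypothesis, but has no subgraph of minimum degree greater than $d$.

Our second result concerns arbitrary graphs and includes the case $k=3$.

\begin{theorem}\label{thm:general}
Let $k\ge3$ be an integer. Suppose that a graph $G$ has a nonempty vertex set $B$ such that at least $|B|$ vertices outside $B$ each have at least $k$ neighbors in $B$. Then $G$ has an $(r\bmod 2k)$-cycle for every even $r\not\equiv2\pmod{2k}$. If $k\ge4$ and $G$ does not contain $K_{k,k}$, then $G$ also has a $(2\bmod 2k)$-cycle.
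\end{theorem}

The range $k\ge3$ cannot be extended, since a $6$-cycle satisfies the hypothesis for $k=2$. If $\delta(G)\ge2k-1$, the smaller side of a maximum cut can serve as $B$, so Theorem~\ref{thm:general} contains the theorem of~\cite{CKMP} on arbitrary graphs for $k\ge3$. It also applies, for example, to every graph of minimum degree at least $k$ with an independent set containing half of the vertices. We do not decide whether Theorem~\ref{thm:main}, or the last sentence of Theorem~\ref{thm:general}, holds for $k=3$. Under a minimum degree condition, the existence of three consecutive even lengths is the bipartite case of a question in~\cite{BGLP}.

One-sided conditions translate into statements on hypergraphs. A \emph{Berge cycle} of length $\ell\ge2$ consists of distinct vertices $v_1,\ldots,v_\ell$ and distinct edges $e_1,\ldots,e_\ell$ with $v_i,v_{i+1}\in e_i$, where indices are taken modulo $\ell$. Jiang and Ma~\cite{JM} gave average degree conditions of the correct order for Berge cycles of many consecutive lengths. Ergemlidze et al.~\cite{EGMSTZ} proved that, for $k\ge3$, a $k$-uniform hypergraph with $n$ vertices and $n$ distinct edges has a Berge cycle of length greater than $k$. We obtain the following strengthening.

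\begin{corollary}\label{cor:berge}
Let $k\ge4$. Every $k$-uniform hypergraph with $n\ge1$ vertices and at least $n$ distinct edges has Berge cycles of $k$ consecutive lengths, and hence of every length modulo $k$.
\end{corollary}

This is sharp whenever $k$ divides $n-1$: join in a chain blocks that each consist of $k$ edges on $k+1$ vertices. Table~\ref{tab:comparison} summarizes the comparison with earlier work.

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{lll}
\toprule
Setting & Previous result & This paper\\
\midrule
Bipartite graphs & degree $k$ in both parts~\cite{CKMP} & degree $k$ in the larger part\\
General graphs & $\delta(G)\ge2k-1$~\cite{CKMP} & $|B|$ outside vertices with $k$ neighbors in $B$\\
$k$-graphs with $n$ edges & one Berge cycle longer than $k$~\cite{EGMSTZ} & $k$ consecutive lengths, for $k\ge4$\\
\bottomrule
\end{tabular}
\caption{The first two rows give conditions forcing every even residue modulo $2k$ other than $2$. In the last row, $n$ is the number of vertices.}\label{tab:comparison}
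\end{table}

The proofs in~\cite{BGLP,CKMP,LMZ} rest on the path theorems of Gao, Huo, Liu, and Ma~\cite{GHLM} and Chiba, Ota, and Yamashita~\cite{COY}, which allow at most three vertices of small degree. We replace them by a path theorem for hypertrees. Section~\ref{sec:prelim} sets up the hypergraph language, and Section~\ref{sec:paths} contains the results on paths. Section~\ref{sec:cycles} applies them to minimal hypergraphs with as many edges as vertices, and Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{hypergraph} $H$ is a nonempty finite family of sets of size at least two, called \emph{edges}. Repeated edges are allowed and are regarded as distinct. Edges keep their names when vertices are deleted or identified. For $F\subseteq H$, let $V(F)$ be the union of the edges of $F$, and put
\[s(F)=|V(F)|-|F|.\]
The \emph{incidence graph} $I(H)$ is the bipartite graph on $H\cup V(H)$ that joins each edge to its vertices. We call its vertices \emph{nodes}, and those of degree at least three \emph{branch nodes}. Paths and cycles of $H$ are those of $I(H)$. In Sections~\ref{sec:prelim}--\ref{sec:cycles}, their \emph{length} is the number of edges of $H$ on them. Thus a cycle of length $\ell$ has $2\ell$ nodes.

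The following notions come from the hypergraphic matroid; see~\cite{FKK}.

\begin{definition}
A hypergraph $H$ is a \emph{hypertree} if $s(H)=1$ and $s(F)\ge1$ for every nonempty $F\subseteq H$. A hypertree is \emph{minimal} if $s(F)\ge2$ for every nonempty $F\subsetneq H$. A hypergraph $H$ is a \emph{circuit} if $s(H)=0$ and $s(F)\ge1$ for every nonempty $F\subsetneq H$.
\end{definition}

A single edge has $s\ge1$, and deleting an edge increases $s$ by at most one. Hence every hypergraph with $s\le1$ contains a minimal hypertree, and every hypergraph with $s\le0$ contains a circuit.

A set $X$ of nodes \emph{splits} $H$ if $H\setminus X$ has a partition into nonempty families $F_1,F_2$ with $V(F_1)\cap V(F_2)\subseteq X$. Counting vertices and edges gives
\begin{equation}\label{eq:split}
s(F_1)+s(F_2)\le s(H)+|X|,
\end{equation}
and equality implies that every vertex in $X$ belongs to both $V(F_1)$ and $V(F_2)$. We call $H$ \emph{firm} if no set of at most two nodes splits it.

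\begin{lemma}\label{lem:basic}
Let $H$ be a circuit or a minimal hypertree whose edges have size at least $s(H)+2$.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=9mm]
\item Every vertex has degree at least two. If $H$ is a circuit, then $I(H)$ is $2$-connected, and $H-e$ is a hypertree with vertex set $V(H)$ for every $e\in H$.
\item If $H$ is a minimal hypertree, then it is firm. If $H$ is firm, then $I(H)$ stays connected after the deletion of at most two vertices of $H$.
\item If all edges have size at least $s(H)+3$, then every cycle passes through a vertex of degree at least three.
\item If $H$ is firm and all edges have size at least four, then $I(H)$ is a subdivision of a simple $3$-connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
The size condition gives $|H|\ge2$, and every nonempty proper subfamily $F$ satisfies $s(F)>s(H)$. If some vertex were only in $e$, then $s(H-e)\le s(H)$. This proves the degree bound and the statement on $H-e$. By \eqref{eq:split}, no set of at most one node splits a circuit, and no set of at most two nodes splits a minimal hypertree. If $X$ does not split $H$, then all edges outside $X$ lie in one component of $I(H)-X$. This gives the rest of (i) and (ii).

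Suppose that all vertices on a cycle have degree two. If some edge is not on the cycle, then the edges not on it form a family with $s\le s(H)$. Otherwise, the cycle has $|H|$ vertices and each edge contains only two of them, so $|V(H)|\ge|H|+s(H)+1$. Both are impossible, which proves (iii).

For (iv), suppress the vertices of degree two. The resulting graph is simple by (iii). After two of its nodes are deleted, the remaining edges of $H$ lie in one component, and every remaining vertex is adjacent to one of them.
\end{proof}

A \emph{chain} is a nonempty finite set of integers in which successive elements differ by at most two. Its \emph{width} is the difference between its largest and smallest elements. The sum of two chains is a chain, and the widths add. We repeatedly use the following fact.
\begin{equation}\label{eq:sum}
\parbox{0.86\linewidth}{The sum of a chain of width $w$ and a set of $j\ge2$ consecutive integers is a set of $w+j$ consecutive integers.}
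\end{equation}

We also need the following results. The last three are used only in Section~\ref{sec:proofs}, and concern ordinary graphs.

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
A hypergraph $H$ is a hypertree if and only if one can choose a pair of vertices in each edge so that the chosen pairs are distinct and form a spanning tree on $V(H)$.
\end{theorem}

\begin{theorem}[Gauthier~\cite{Gauthier}; see also {\cite[Section~3]{CCKP}}]\label{thm:gauthier}
A $2$-connected graph with no $(0\bmod 3)$-cycle has two vertices of degree two that are adjacent or have the same neighbors.
\end{theorem}

\begin{theorem}[Bai--Chu--Li--Park--Ryu~\cite{BCLPR}]\label{thm:onemod}
A $2$-connected graph on $N$ vertices with no $(1\bmod 3)$-cycle has at most $\lceil 3N/2\rceil-1$ edges, unless it is the Petersen graph.
\end{theorem}

\begin{theorem}[Chiba--Ota--Yamashita~\cite{COY}]\label{thm:COY}
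Let $x,y$ be distinct vertices of a graph $G$ of order at least four such that $G+xy$ is $2$-connected. If at most one vertex other than $x,y$ has degree less than three, then $G$ has two $(x,y)$-paths of length at least two whose lengths differ by one or two.
\end{theorem}

\section{Paths in hypertrees}\label{sec:paths}

\subsection{A chain of path lengths}

The next lemma is a one-sided counterpart of the path theorems in~\cite{COY,Fan,GHLM,LM}. As in those papers, the induction contracts the graph around one endpoint until a $4$-cycle appears there. The labels allow us to contract one vertex at a time.

\begin{lemma}\label{lem:paths}
Let $k\ge2$, let $H$ be a hypertree whose edges have size at least $k$, and let $x,y$ be distinct vertices. Give each edge $e$ containing $x$ a label $\lambda(e)\in\{0,1\}$, and let the \emph{weight} of an $(x,y)$-path be its length plus the label of its first edge. Then the set of weights contains a chain of width at least $k-2$. If $k\ge3$ and any two edges share at most one vertex other than $x$, then it contains a chain of width at least $k-1$.
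\end{lemma}

When no labels are specified, they are all zero.

\begin{proof}
We use induction on $|H|$. The additional hypothesis of the last sentence is inherited in every application of induction below. Since $s$ is additive over components, $I(H)$ is connected, which settles $k=2$. Let $k\ge3$.

Suppose that $H$ is not minimal. If a proper subfamily that is a hypertree contains $x$ and $y$, apply induction to it. Otherwise, adding the new edge $\{x,y\}$ to $H$ gives a circuit. Let $F\subsetneq H$ be a hypertree. By Lemma~\ref{lem:basic}(i), there are two disjoint paths from $\{x,y\}$ to $F\cup V(F)$, meeting this set only in their last nodes. They avoid the new edge and end at vertices $x',y'$ of $F$, where $x'$ belongs to the path from $x$. Apply induction to $F,x',y'$, with the given labels if $x'=x$ and with zero labels otherwise, and attach the two paths.

Thus $H$ is minimal. We may assume that some edge has label $0$. Call a vertex $v\notin\{x,y\}$ a \emph{front vertex} if it lies in an edge of label $0$, and let $T_v$ be the family of edges containing both $x$ and $v$. Front vertices exist since $k\ge3$. We may assume the following.
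\begin{equation}\label{eq:free}
\parbox{0.86\linewidth}{If $v$ is a front vertex, $e\in T_v$ has label $0$, and $F\subseteq H\setminus T_v$ satisfies $s(F)=2$ and $x,v\in V(F)$, then $I(H)-\{x,v,e\}$ has no path from $V(F)$ to $y$.}
\end{equation}
Indeed, suppose that $P$ is a shortest such path, starting at $y'$. Identifying $v$ with $x$ turns $F$ into a hypertree, because $H$ is minimal, and does not change the edge sizes. Give label $1$ to the edges that contained $v$, and apply induction with $y'$ in place of $y$. Append $P$ to each resulting path, and prefix $xev$ if the path starts at $v$. This shifts all weights by the same amount and proves the lemma.

For a front vertex $v$, let $Y_v$ be the component of $I(H)-\{x,v\}-T_v$ containing $y$. We show that
\begin{equation}\label{eq:two}
\text{at least two edges of $T_v$ have a vertex in $Y_v$.}
\end{equation}
If $T_v=\{e\}$, then $F=H-e$ contradicts \eqref{eq:free}. Hence $|T_v|\ge2$. By Lemma~\ref{lem:basic}(ii), some $g\in T_v$ has a vertex in $Y_v$. Suppose that $g$ is the only such edge, and let $F$ consist of the edges in $Y_v$. As $y$ has degree at least two, $y\in V(F)$. Then $\{x,v,g\}$ splits $H$ into $F$ and the other edges, and equality holds in \eqref{eq:split}. Thus $s(F)=2$ and $x,v\in V(F)$, contrary to \eqref{eq:free}.

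\medskip
\noindent\textbf{Case 1.} $k\ge4$.

Take a front vertex $v$ and an edge $f\in T_v$ of largest label. Obtain $H'$ from $H-f$ by deleting $x$ and $v$ and adding a new vertex $x'$ to every edge of $T_v-f$. Then $s(H')=1$, and all edges have size at least $k-1$.

Suppose that $H'$ is a hypertree, and apply induction to $H',x',y$. A path of length $\ell$ with first edge $g$ gives an $(x,y)$-path starting with $xg$, of weight $\ell+\lambda(g)$. It also gives one starting with $xfvg$, of weight $\ell+1+\lambda(f)$. The latter weights form a translate of the chain found by induction. For the smallest $\ell$, the former weight extends this chain downwards by one or two, as required.

Otherwise, some nonempty $F\subseteq H-f$ has $s\le0$ in $H'$. In $H$ we have $s(F)\ge2$. It follows that $s(F)=2$, $x,v\in V(F)$, and $F\cap T_v=\emptyset$. Let $e\in T_v$ have label $0$. Let $F_2$ consist of the edges in the component of $I(H)-\{x,v,e\}$ containing $y$, and let $F_1$ consist of the other edges of $H-e$. Then $y\in V(F_2)$, and $F\subseteq F_1$ by \eqref{eq:free}. By \eqref{eq:split}, $s(F_1)=s(F_2)=2$ and $V(F_1)\cap V(F_2)=\{x,v\}$. Delete from $F_1$ a vertex other than $x,v$, and delete $x$ from $F_2$. We obtain two hypertrees with edges of size at least $k-1$ that share only $v$. Apply induction to the $(x,v)$-paths in the first, with the given labels, and to the $(v,y)$-paths in the second. Concatenation gives a chain of width at least $2(k-3)\ge k-2$. Under the additional hypothesis, the width is at least $2(k-2)\ge k-1$.

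\medskip
\noindent\textbf{Case 2.} $k=3$.

Suppose first that a front vertex $v$ lies in an edge of label $1$. We find $e,f\in T_v$ with labels $0,1$, respectively, and an $(e,y)$-path $P$ in $I(H)-\{x,v,f\}$. This is immediate if an edge of $T_v$ with label $0$ has a vertex in $Y_v$. Otherwise, two edges of label $1$ do, by \eqref{eq:two}. Follow a path in $I(H)-\{x,v\}$ from an edge $e\in T_v$ of label $0$ towards $y$, until it first reaches an edge of $T_v$ with a vertex in $Y_v$. Then continue to $y$ inside $Y_v$. This path misses one of the two edges of label $1$, which we take as $f$. The weights of $xP$ and $xfvP$ differ by two, so both assertions hold.

In the remaining case, every front vertex lies in two edges of label $0$, by \eqref{eq:two}. Let $P$ be a shortest path in $I(H)-x$ from an edge $e_1$ of label $0$ to $y$, and let $u$ follow $e_1$ on $P$. No other vertex on $P$ lies in an edge of label $0$, and no other edge on $P$ has label $0$. Hence any $v_1\in e_1\setminus\{x,u\}$ is a front vertex outside $P$, and it lies in an edge $e_2\ne e_1$ of label $0$. The paths $xP$ and $xe_2v_1P$ have consecutive weights. Under the additional hypothesis, any $v_2\in e_2\setminus\{x,v_1\}$ lies outside $e_1$, and hence outside $P$. It therefore lies in an edge $e_3\notin\{e_1,e_2\}$ of label $0$, and $xe_3v_2e_2v_1P$ has the next weight.
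\end{proof}

\subsection{Two paths of consecutive lengths}

To use \eqref{eq:sum}, we need two paths whose lengths differ by exactly one. We obtain them from almost antipodal nodes of a nonseparating cycle, an idea of Bondy and Vince~\cite{BV}. The choice of the cycle follows Tutte~\cite{Tutte} and Thomassen and Toft~\cite{TT}.

\begin{lemma}\label{lem:ear}
Let $H$ be a hypergraph such that $I(H)$ is a subdivision of a simple $3$-connected graph $\Gamma$. Let $Z$ be a set of at least three branch nodes such that $I(H)-Z$ has a cycle. Suppose that, on every cycle of $I(H)-Z$, all edges have size at least four and some vertex has degree at least three. Then two distinct nodes of $Z$ are joined by two paths whose lengths differ by one. Each of these paths has an internal branch node and no internal node in $Z$.
\end{lemma}

\begin{proof}
We work in $\Gamma$. Choose a maximal set $W\supseteq Z$ such that $\Gamma-W$ has a cycle and any two distinct nodes of $W$ are joined to $Z$ by two disjoint paths in $\Gamma[W]$. An \emph{ear} is a path with distinct ends in $W$, at least one internal node, and no internal node in $W$. Adding an ear to $W$ preserves the second property. Hence
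\begin{equation}\label{eq:ear}
\text{every ear meets every cycle of $\Gamma-W$.}
\end{equation}

Choose a cycle $C$ of $\Gamma-W$ for which the set $Q$ of nodes reachable from $W$ in $\Gamma-V(C)$ is maximal. Every node outside $Q$ with a neighbor in $Q$ lies on every cycle of $\Gamma-Q$, and there are at least three such nodes by $3$-connectivity. If $\Gamma-Q\ne C$, then $\Gamma-Q$ contains a theta graph, whose three cycles have only two common nodes. Thus $\Gamma-Q=C$. In particular, $C$ is induced, and every component of $\Gamma-W-V(C)$ has a neighbor in $W$. This neighbor is unique by \eqref{eq:ear}, and we call it the \emph{color} of the component.

An \emph{exit} is a path from $C$ to $W$ with no internal node in $V(C)\cup W$, and its \emph{color} is its end in $W$. Every node of $C$ has an exit. Exits of different colors from different nodes are disjoint.

Let the cycle of $I(H)$ corresponding to $C$ have $2g$ nodes. Call two nodes of $C$ \emph{opposite} if they are $g-1$ steps apart on this cycle. The two arcs between opposite nodes have lengths differing by one. If opposite nodes have exits of different colors, then these arcs, the exits, and two disjoint paths in $\Gamma[W]$ give the required paths. Suppose that this never happens.

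Let $p$ be a node of $C$ that is an edge of $H$ if $g$ is odd, and a vertex of $H$ if $g$ is even. The two nodes $q,q'$ opposite to $p$ are edges of $H$, so they have degree at least four. All exits from $p,q,q'$ have the same color $w$. There are three disjoint paths from $C$ to $W$. Hence there are exits $P_1,P_2$ from distinct nodes $c_1,c_2\notin\{p,q,q'\}$ whose colors are distinct and different from $w$. Call the components of $C-\{c_1,c_2\}$ the \emph{sides}. Then
\begin{equation}\label{eq:side}
\text{a component of color $w$ is joined to each side at most once.}
\end{equation}
Otherwise, the component and the side contain a cycle that misses the ear formed by $P_1$, $P_2$, and the other arc of $C$.

Since $q$ has two neighbors outside $C$, it is adjacent to a component $K$ of color $w$. By $3$-connectivity, $K$ has a neighbor $a\ne q$ on $C$. Put $t=q'$ if $a\ne q'$, and $t=p$ otherwise. Then $t$ has an exit avoiding $K$. If $t=q'$, this follows from \eqref{eq:side}, since $q'$ has two neighbors outside $C$. If $t=p$, then $K$ is already joined to both sides, at $q$ and $q'$, so it is not adjacent to $p$.

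The component of $C-\{q,a\}$ containing $t$ contains neither $c_1$ nor $c_2$. Otherwise, it would join the exit of $t$ to some $P_i$, giving an ear that misses a cycle formed by $K$ and the other $(q,a)$-arc. By \eqref{eq:side}, $a$ is not on the side of $q$. It follows that $a\in\{c_1,c_2\}$, say $a=c_2$, that $t=q'$, and that $q'$ lies between $q$ and $c_2$ on the side of $q$.

The same argument with $q$ and $q'$ interchanged gives a component $K'$ of color $w$ adjacent to $q'$ and $c_1$. By \eqref{eq:side}, $K'\ne K$. The ear that runs from $w$ through $K'$ to $c_1$ and then along $P_1$ misses a cycle formed by $K$ and the $(q,c_2)$-arc through $q'$. This contradicts \eqref{eq:ear}.
\end{proof}

\begin{lemma}\label{lem:consecutive}
In a minimal hypertree $H$ with edges of size at least four, any two distinct vertices $x,y$ are joined by two paths whose lengths differ by one.
\end{lemma}

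\begin{proof}
By Lemma~\ref{lem:basic}, $I(H)$ is a subdivision of a simple $3$-connected graph. Each subdivided edge of this graph, including its ends, contains exactly one vertex of $H$. Let $H^+$ be obtained by adding the new edge $\{x,y\}$. Then $I(H^+)$ arises by joining two points that lie on no common subdivided edge. It is therefore also a subdivision of a simple $3$-connected graph, by the standard operations of Barnette and Gr\"unbaum~\cite{BG}.

Let $P$ be a shortest $(x,y)$-path in $H$, of length $\ell$, and let $Z$ consist of the branch nodes of $I(H^+)$ on $P$. The set $Z$ contains $x$, $y$, and the edges on $P$. Every edge of $H$ contains at most two vertices of $P$. Deleting the nodes of $P$ from $I(H)$ thus leaves $|H|-\ell$ edges and $|V(H)|-\ell-1=|H|-\ell>0$ vertices, and each remaining edge has at least two remaining vertices. Hence a cycle remains.

Every cycle of $I(H^+)-Z$ is a cycle of $H$, so Lemma~\ref{lem:ear} applies by Lemma~\ref{lem:basic}(iii). The two paths it provides have internal branch nodes and no internal node in $Z$. They therefore avoid the new edge and meet $P$ only in their ends. Substitute each of them for the corresponding section of $P$.
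\end{proof}

\section{Consecutive cycle lengths in circuits}\label{sec:cycles}

Throughout this section, $k\ge4$ and $H$ is a $k$-uniform circuit with $n$ vertices and $n$ edges.

\begin{lemma}\label{lem:firm}
If $H$ is not firm, then it has cycles of $k$ consecutive lengths.
\end{lemma}

\begin{proof}
Let a set $X$ of at most two nodes split $H$ into $F_1,F_2$. By \eqref{eq:split}, $|X|=2$ and $s(F_1)=s(F_2)=1$. For $i=1,2$, choose a minimal hypertree $S_i\subseteq F_i$ and two disjoint paths from $X$ to $S_i\cup V(S_i)$ that meet this set only in their last nodes. These paths end at vertices $x_i,y_i$, and their nodes outside $X$ lie in $F_i\cup V(F_i)$. The four paths thus form a cycle with any $(x_1,y_1)$-path in $S_1$ and any $(x_2,y_2)$-path in $S_2$. Apply Lemma~\ref{lem:consecutive} to $S_1$, Lemma~\ref{lem:paths} to $S_2$, and \eqref{eq:sum}.
\end{proof}

\subsection{The case where two edges share two vertices}

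As in~\cite{BGLP,CKMP}, we start from a largest balanced complete bipartite subgraph. Claim~\ref{cl:sparse} adapts the auxiliary graphs of those papers. The remaining steps are needed because the components outside this subgraph need not be dense.

\begin{lemma}\label{lem:four}
Suppose that $H$ is firm and that two of its edges share two vertices. Then $H$ has cycles of $k$ consecutive lengths or consists of $k$ copies of one edge.
\end{lemma}

\begin{proof}
Suppose that neither conclusion holds. Let $r$ be the largest integer for which some $r$-set $U$ is contained in at least $r$ edges. Then $2\le r\le k-1$. Call the edges containing $U$ \emph{full}, and let $T$ be their family. Put $h=k-r+1\ge2$, and let $H/U$ be obtained by identifying $U$ to a vertex $x$. In $H/U$, full edges have size $h$, and all other edges have size at least $h+1$.

Any $r-1$ full edges give paths of all lengths $0,\ldots,r-1$ that start at a prescribed vertex of $U$ and have all their vertices in $U$. They also give such paths of all lengths $1,\ldots,r-1$ between two prescribed vertices of $U$.

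\begin{claim}\label{cl:sparse}
Every nonempty family of edges that are not full has $s\ge2$ in $H/U$.
\end{claim}

\begin{proof}
Otherwise, some $F\subseteq H\setminus T$ is a minimal hypertree in $H/U$.

Suppose that $x\notin V(F)$. Then $F$ is $k$-uniform and has at least three edges. The set $U\cup T$ contains at least three branch nodes, by Lemma~\ref{lem:basic}(iii). By Lemma~\ref{lem:basic}(iv), there are three disjoint paths from $F\cup V(F)$ to $U\cup T$ with no internal node in either set. They start at vertices of $F$. Two of their last nodes are joined, in the complete bipartite graph on $U\cup T$, by two paths of consecutive lengths. Indeed, a node of $U$ and a node of $T$ have this property, and so do two nodes in a part of size at least three. Lemma~\ref{lem:paths} and \eqref{eq:sum} give $k$ consecutive cycle lengths, a contradiction.

Thus $x\in V(F)$. By Lemma~\ref{lem:basic}(ii), $F$ and $V(F)-x$ lie in one component $Q$ of $I(H)-U$. Suppose that $Q$ contains a full edge. Let $P$ be a shortest path in $Q$ from a vertex $y\in V(F)-x$ to a full edge $g$. The lengths of the $(x,y)$-paths in $F$ contain a chain of width at least $h-1$. Each such path corresponds to a path from a vertex of $U$ to $y$. We close it with $P$ and with $0,\ldots,r-1$ full edges other than $g$. This gives $h-1+r=k$ consecutive lengths.

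Hence the family $F_0$ of edges in $Q$ has no full edge. Then $U$ splits $H$, so $r\ge3$. The vertices of $V(F_0)\setminus U$ lie in no edge outside $F_0$. As $s(H\setminus F_0)\ge1$, we get $|F_0|>|V(F_0)\setminus U|$. Choose a minimal $F_1\subseteq F_0$ with this property, so that $|F_1|=|V(F_1)\setminus U|+1$. Since $s(F_1)\ge1$, the set $V(F_1)\cap U$ has at least two vertices. Let $u_0$ be one of them. In each $e\in F_1$, replace $e\cap U$ by $\{x_1\}$ if it is $\{u_0\}$, by $\{x_2\}$ if it is another singleton, and by $\{x_1,x_2\}$ if it has at least two vertices.

The result has $s=1$ and edges of size at least $k-r+3$. It is a hypertree: a nonempty proper subfamily $F'$ has at least $|F'|$ vertices outside $U$, and it meets $U$ if equality holds. Every $(x_1,x_2)$-path corresponds to a path between two distinct vertices of $U$, which can be closed with $1,\ldots,r-1$ full edges. Lemma~\ref{lem:paths} and \eqref{eq:sum} give $(k-r+1)+(r-1)=k$ consecutive lengths, a contradiction.
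\end{proof}

\begin{claim}\label{cl:petals}
We have $|T|\ge r+1$. Moreover, if $g$ is full and $u\in g\setminus U$, then no other edge containing $u$ meets $U$.
\end{claim}

\begin{proof}
If $T=H$, then $|T|=n\ge k>r$. Otherwise, Claim~\ref{cl:sparse} applied to $H\setminus T$ gives $2\le(n-r+1)-(n-|T|)$. This proves the first statement.

Suppose that an edge $f\ne g$ contains $u$ and meets $U$, and choose $f$ to be full if possible. By the choice of $r$, at most $r$ full edges contain $u$. Choose a family $D$ of $r$ edges that includes $f$ and all full edges containing $u$, and whose members other than $f$ are full.

From every $v\in U$, the edges of $D$ give paths of all lengths $0,\ldots,r$ that end in $U$ and have their vertices in $U\cup\{u\}$. For length $r$, start with $vfug$ if $v\in f$ and with $vguf$ otherwise, and then visit the rest of $U$.

Delete $D$ and $u$ from $H/U$. There remain $n-r$ edges, all of size at least $h$, on at most $n-r$ vertices. They contain a circuit $Z$. By Claim~\ref{cl:sparse}, $Z$ has a full edge $g_0$, since restoring $u$ increases $s$ by at most one. Choose $y\in g_0-x$ and apply Lemma~\ref{lem:paths} to $Z-g_0,x,y$. Closing the paths with $g_0$ and $0,\ldots,r$ edges of $D$ gives $(h-2)+(r+1)=k$ consecutive lengths, a contradiction.
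\end{proof}

Now fix a family $D$ of $r-1$ full edges. We use $\leadsto$ for a section of a path whose vertices lie in $U$ and whose edges lie in $D$. When it joins a full edge outside $D$ to another such edge or to a vertex of $U$, it can contain any number $0,\ldots,r-1$ of edges of $D$.

Consider pairs $(R,Z)$ with the following properties.
\begin{itemize}
\item $R$ is a set of vertices outside $U$, and the vertices $u\in R$ lie in distinct full edges $g_u\notin D$.
\item $Z$ is a family of edges outside $D\cup\{g_u:u\in R\}$, none of which contains two vertices of $R$.
\item $Z$ becomes a circuit when $U\cup R$ is identified to a vertex $x$.
\end{itemize}
There is such a pair with $R=\emptyset$, because $H\setminus D$ has $s\le0$ in $H/U$. Choose one with $|Z|$ minimum, and regard $Z$ as this circuit.

By Claim~\ref{cl:petals}, each edge of $Z$ containing $x$ originally either meets $U$ or contains one vertex $u\in R$, but not both. We say that its \emph{type} is $U$ or $u$, respectively. Full edges of $Z$ have size $h$, and its other edges have size at least $h+1$. A path starting at $x$ corresponds to a path of $H$ that has its first vertex, and no other vertex, in $U\cup R$.

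\medskip
\noindent\textbf{Case 1.} $Z$ has no full edge.

By Claim~\ref{cl:sparse}, at least two types occur in $Z$. Let $u\in R$ be one of them, and undo the identification of $u$ with $x$. This turns $Z$ into a hypertree containing $x$ and $u$, with edges of size at least $h+1$. Give label $0$ to the edges of type $U$ and label $1$ to the other edges containing $x$. The paths $ug_u\leadsto v$ to a vertex $v\in U$ have lengths $1,\ldots,r$. The paths $ug_u\leadsto g_{u'}u'$ to a vertex $u'\in R-u$ have lengths $2,\ldots,r+1$. Hence an $(x,u)$-path of weight $\ell$ lies on cycles of lengths $\ell+1,\ldots,\ell+r$. Lemma~\ref{lem:paths} and \eqref{eq:sum} give $h-1+r=k$ consecutive lengths, a contradiction.

\medskip
\noindent\textbf{Case 2.} $Z$ has a full edge $g$.

Choose $u\in g\setminus U$. If no edge of $Z-g$ contains both $u$ and $x$, then identifying $u$ with $x$ in $Z-g$ gives a hypergraph with $s=0$. A circuit in it, together with $R\cup\{u\}$, contradicts the choice of $Z$. Thus some $f\in Z-g$ contains $u$ and $x$. By Claim~\ref{cl:petals}, its type is a vertex $u'\in R$. Put $g'=g_{u'}$.

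The cycles $gufu'g'\leadsto g$ have lengths $3,\ldots,r+2$, and $H$ has a cycle of length two. Therefore $r\le k-2$, that is, $h\ge3$.

From $Z-f$, delete the vertex $u$, and delete $x$ from every edge of type $u'$ that did not contain $u$. The result has $s\le0$. In it, $g$ has size $h-1\ge2$, and all other edges have size at least $h$. Let $Y$ be a circuit in this hypergraph, and let $Y_0$ be the corresponding subfamily of $Z$. Give label $1$ to the edges whose type is in $R-u'$, and label $0$ to those of type $U$ or $u'$.

Suppose that $x\in V(Y)$. If $g\in Y$, put $S=Y-g$ and choose $y\in g\setminus(U\cup\{u\})$. If $g\notin Y$, put $S=Y_0$ and $y=u$; here $s(Y_0)\ge1$ forces $u\in V(Y_0)$ and $s(Y_0)=1$. In both cases, $S$ is a hypertree that contains $x$ and $y$, avoids $f$ and $g$, and has edges of size at least $h$. We claim that every $(x,y)$-path in $S$ of weight $\ell$ gives cycles of lengths $\ell+1,\ldots,\ell+r+1$. Consider the type of its first edge.
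\begin{itemize}
\item For type $U$, the path starts at some $v\in U$. Close it with $yg\leadsto v$, of lengths $1,\ldots,r$. For length $r+1$, use $ufu'g'\leadsto v$, preceded by $yg$ if $y\ne u$.
\item For type $u''\in R-u'$, use the same closing paths followed by $g_{u''}u''$. They are longer by one, which matches the label.
\item For type $u'$, the paths $yg\leadsto g'u'$ have lengths $2,\ldots,r+1$. If $y=u$, then $ufu'$ has length one. If $y\ne u$, then the first edge also contains $u$, so we may start the path at $u$ and close it with $ygu$.
\end{itemize}
Lemma~\ref{lem:paths} and \eqref{eq:sum} give $(h-2)+(r+1)=k$ consecutive lengths, a contradiction.

Thus $x\notin V(Y)$. As a subfamily of $H$, the family $Y_0$ then avoids $U$, has its vertices in $V(Y)\cup\{u,u'\}$, and has no edge containing both $u$ and $u'$. By Claim~\ref{cl:sparse}, it contains both vertices. Identifying $u$ and $u'$ to a vertex $x_0$ therefore turns $Y_0$ into a $k$-uniform hypertree. By Lemma~\ref{lem:basic}(ii), we may take a shortest path $P$ in $I(H)-\{u,u'\}$ from a vertex $y\in V(Y)$ to a node $z\in U\cup T\cup\{f\}$.

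Since $|T|\ge3$ and $|U|\ge2$, each of $u,u'$ is joined to $z$ by two paths of consecutive lengths with all nodes in $U\cup T\cup\{u,f,u'\}$. The following table gives the shorter path, where $v\in U$. For the longer one, insert one more full edge and one more vertex of $U$. The case $z=g'$ is symmetric to $z=g$.
\[
\begin{array}{l|ll}
 & \text{from }u & \text{from }u'\\ \hline
z\in U & u\,g\,z & u'g'z\\
z\in T\setminus\{g,g'\} & u\,g\,v\,z & u'g'v\,z\\
z=f & u\,g\,v\,g'u'f & u'g'v\,g\,u\,f\\
z=g & u\,f\,u'g'v\,g & u'g'v\,g
\end{array}
\]
In each row the two lengths differ by at most one. Give new labels $0$ and $1$ to the edges of $Y_0$ containing $u$ or $u'$ so as to record this difference. Apply Lemma~\ref{lem:paths} to $x_0$ and $y$, and close the paths with $P$ and the paths above. By \eqref{eq:sum}, we get $k$ consecutive lengths, a final contradiction.
\end{proof}

\subsection{The case where any two edges share at most one vertex}

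\begin{lemma}\label{lem:linear}
If $H$ is firm and any two of its edges share at most one vertex, then $H$ has cycles of $k$ consecutive lengths.
\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle, of length $g\ge3$. Each edge on $C$ contains exactly two vertices of $C$, so $n>g$. Every other edge contains at most one vertex of $C$. Deleting the edges and vertices of $C$ thus leaves $n-g$ edges of size at least $k-1\ge3$ on at most $n-g$ vertices. Let $S$ be a circuit among them.

Let $Z$ consist of the branch nodes of $I(H)$ in $S\cup V(S)$. It contains the edges of $S$, of which there are at least three, and it avoids $C$. By Lemmas~\ref{lem:basic} and~\ref{lem:ear}, some distinct $z,z'\in Z$ are joined by two paths of consecutive lengths with no internal node in $Z$. These paths meet $S\cup V(S)$ only in $z,z'$, since a vertex of $S$ outside $Z$ has both of its edges in $S$. By \eqref{eq:sum}, it suffices to find $(z,z')$-paths in $I(S)$ whose lengths form a chain of width at least $k-2$. We use the last assertion of Lemma~\ref{lem:paths}, with $k-1$ in place of $k$.

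If $z$ and $z'$ are vertices, apply it to $S-e$ for any $e\in S$. If exactly one of them is an edge, say $z'$, apply it to $S-z'$, with ends $z$ and a vertex of $z'$ other than $z$.

Finally, suppose that both are edges of $S$, and choose $y\in z'\setminus z$. Apply Theorem~\ref{thm:lovasz} to the hypertree $S-z'$, and let $\{a,b\}$ be the pair chosen in $z$. Delete $z$ and identify $a,b$ to a vertex $x$. The remaining pairs form a spanning tree, so we obtain a hypertree containing $x$ and $y$. No edge size changes, because only $z$ contained both $a$ and $b$, and any two edges share at most one vertex other than $x$. Apply Lemma~\ref{lem:paths} to $x,y$, and extend each path by $z$ and $z'$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Lengths in graphs now have their usual meaning again.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each vertex of $A$, choose a set of $k$ of its neighbors. These sets form a $k$-uniform hypergraph with $s\le|B|-|A|\le0$, which contains a circuit $H$. The graph $I(H)$ is a subgraph of $G$. By Lemmas~\ref{lem:firm}, \ref{lem:four}, and~\ref{lem:linear}, $I(H)$ has $k$ cycles of consecutive even lengths or is isomorphic to $K_{k,k}$.
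\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $A$ consist of the vertices outside $B$ with at least $k$ neighbors in $B$. For $k\ge4$, apply Theorem~\ref{thm:main} to the edges between $A$ and $B$, and note that $K_{k,k}$ has cycles of lengths $4,6,\ldots,2k$.

For $k=3$, we find as above a $3$-uniform circuit $H$ with $I(H)\subseteq G$. The graph $I(H)$ is bipartite and $2$-connected, with $2|H|$ vertices and $3|H|$ edges. By Theorem~\ref{thm:onemod}, it has a $(1\bmod 3)$-cycle, which is a $(4\bmod 6)$-cycle. Its nodes of degree two lie in $V(H)$, so no two are adjacent. By Lemma~\ref{lem:basic}(iii), no two have the same neighbors. Theorem~\ref{thm:gauthier} gives a $(0\bmod 3)$-cycle, which is a $(0\bmod 6)$-cycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berge}]
Apply Theorem~\ref{thm:main} to the incidence graph of the distinct edges, with $A$ as the set of edges. A copy of $K_{k,k}$ would require $k$ equal edges.
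\end{proof}

We finish by recovering the description of the end-blocks in~\cite{CKMP}. It follows by applying the next statement, due to the authors of that paper, to each end-block.

\begin{proposition}\label{prop:blocks}
Let $k\ge4$, and let $G$ be a $2$-connected bipartite graph in which all vertices except possibly one vertex $c$ have degree at least $k$. Then $G$ has $k$ cycles of consecutive even lengths or belongs to $\cE_k$.
\end{proposition}

\begin{proof}
Suppose that there are no such cycles. Let $X,Y$ be the parts of $G$, with $c\in Y$. Apply Theorem~\ref{thm:main} to $G$ with $A=X$ if $|X|\ge|Y|$, and to $G-c$ with $A=Y-c$ otherwise. We obtain a subgraph $K\cong K_{k,k}$.

Let $Q$ be a component of $G-V(K)$. Vertices in different parts of $K$ are joined in $K$ by paths of lengths $1,3,\ldots,2k-1$, so all neighbors of $Q$ lie in one part $U$ of $K$. Suppose that $|V(Q)|\ge2$, and fix a neighbor $u_0\in U$ of $Q$. Add two vertices $x,y$ to $Q$. Join $x$ to the vertices of $Q$ adjacent to $u_0$, join $y$ to those with a neighbor in $U-u_0$, and join both to those with at least two neighbors in $U$. Since $G$ is $2$-connected, Theorem~\ref{thm:COY} applies. It gives two paths through $Q$, each between distinct vertices of $U$, whose lengths are even and hence differ by two. Closing them in $K$ with paths of lengths $2,4,\ldots,2k-2$ gives $k$ consecutive even lengths, a contradiction.

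Thus every component of $G-V(K)$ is a single vertex with at least two neighbors in one part of $K$. Two such vertices attached to different parts would give a cycle of length $2k+2$, in addition to the lengths $4,\ldots,2k$. Hence one part of $G$ has exactly $k$ vertices, and the degree condition gives $G\in\cE_k$.
\end{proof}

\end{document}
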